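\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\mbE}{\mathbb E}
\newcommand{\mbP}{\mathbb P}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\ty}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{The shape of the set of fixed points in branching processes with countably many types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fixed points of the progeny generating vector of an arbitrary Galton--Watson process with countably many types. Let $S^*$ be the set of fixed points lying between the global and partial extinction probability vectors; for an irreducible non-singular process, only $\bm 1$ can lie outside it. We determine all the shapes that $S^*$ can take, as an ordered topological space, when its dimension is finite. The shapes of dimension at most $d$ form an explicit class of sublattices of $[0,1]^d$. Every process on a strip of width $d$ has one of these shapes, with no assumption on moments, and each shape occurs on such a strip. We also split $S^*$ into cones, which in finite dimension are orthants whose coordinates correspond to growth rates of the population in disjoint sets of types. Finally, we disprove the conjecture of Braunsteins and Hautphenne that the extinction probability vectors can be recognised as corners. Two irreducible processes can have the same fixed points and different extinction probability vectors.
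\\\noindent\textbf{Keywords}: infinite-type branching process; fixed point; extinction probability; varying environment; distributive lattice.
\end{abstract}

\section{Introduction}

In a multitype Galton--Watson branching process (MGWBP), each individual has a type in a countable set $\X$. After one generation it is replaced by a random family of children, whose law depends on that type \cite{AN,Harris}. Branching random walks on graphs and multitype processes in a varying environment are both of this kind. Questions about extinction lead to the progeny generating vector $\bm G$ and to the set
\[
S=\{\bm s\in[0,1]^{\X}:\bm s=\bm G(\bm s)\}.
\]
This set contains the \emph{global} extinction probability vector $\bm q$, which is its least element \cite{Moyal}. It contains the \emph{partial} extinction probability vector $\tilde{\bm q}$, which gives the probability that each type occurs finitely often. For every $A\subseteq\X$, it also contains the vector $\bm q(A)$ giving the probability that only finitely many individuals have a type in $A$.

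For an irreducible non-singular process with finitely many types, $S=\{\bm q,\bm 1\}$. With infinitely many types, Bertacchi and Zucca showed that $S$ can be uncountable \cite{BZ17}, and that the same is true of the family of vectors $\bm q(A)$ \cite{BZ20}. Together with Braunsteins and Hautphenne they proved \cite[Theorem 1]{BBHZ} that every irreducible non-singular process has
\[
S=S^*\cup\{\bm 1\},\qquad\text{where}\quad S^*:=\{\bm s\in S:\bm s\le\tilde{\bm q}\}.
\]
The problem of describing $S$ is thus the problem of describing $S^*$.

Braunsteins and Hautphenne \cite{BH19} solved it for \emph{lower Hessenberg branching processes} (LHBPs), in which the types are the non-negative integers and a child's type exceeds its parent's by at most one. There $S^*$ is a point or an arc, and they relate points of the arc to growth rates of an embedded single-type process. They leave open the case of upward jumps of size at most $d>1$. In \cite{BH20} they study processes on a strip of width $d$, or \emph{block LHBPs}. On the basis of an example, they conjecture that the vectors $\bm q(A)$ are the points at which the boundaries of finite-dimensional projections of $S$ fail to be differentiable. The other descriptions that we know of rely on translation invariance. See \cite{ABM,AM} for the smoothing transform, \cite{TZ} for a class of homogeneous MGWBPs, and \cite{GWZ} for the Fisher--KPP equation.

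In this paper we classify the finite-dimensional sets $S^*$. We make no assumption of homogeneity and none on moments. Call $L\subseteq[0,1]^d$ \emph{admissible} if, for the componentwise order,
\begin{itemize}
\item[(L1)] $L$ has a greatest element, and contains the componentwise maximum of any two of its elements and the componentwise infimum of any non-empty subset;
\item[(L2)] $L$ has \emph{no gaps}: whenever $l<l'$ in $L$, there is $l''\in L$ with $l<l''<l'$.
\end{itemize}
Closed connected sublattices of the cube are admissible, and so are sets such as $[0,1)^2\cup\{(1,1)\}$. An admissible set has exactly one compact metrisable topology in which its order is closed (Lemma \ref{top}), and we always use this topology. We say that $S^*$ is \emph{isomorphic} to $L$ if there is a homeomorphism $\Pi:S^*\to L$ such that $\Pi(\bm s)\le\Pi(\bm s')$ if and only if $\bm s\ge\bm s'$. Our results are the following.
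\begin{itemize}
\item[\emph{(i)}] For any MGWBP, if $S^*$ has finite dimension $r$ then it is isomorphic to an admissible subset of $[0,1]^r$ (Theorem \ref{shape}). On a strip of width $d$, or with upward jumps of size at most $d$, the dimension is at most $d$ (Theorem \ref{width}).
\item[\emph{(ii)}] Conversely, every admissible subset of $[0,1]^d$ arises from an irreducible process on a strip of width $d$ (Theorem \ref{real}).
\item[\emph{(iii)}] In any dimension, $S$ is a disjoint union of cones which are described by harmonic functions of Markov chains on $\X$. In finite dimension the cones in $S^*$ are orthants. Each is the range of the joint Laplace transform of at most $r$ normalised population limits (Theorem \ref{growth}).
\item[\emph{(iv)}] The corner rule of \cite{BH20} already fails on a strip of width two. In fact, no rule which depends only on $S$ can identify the vectors $\bm q(A)$ (Theorem \ref{corner}).
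\end{itemize}

We work by turning each fixed point into a flow on the family tree. This step is familiar for the smoothing transform \cite{ABM,AM,BK}, and it is parallel to Dynkin's stochastic boundary values for superdiffusions \cite{Dynkin}. The flows form a distributive lattice, to which we apply Dilworth's theorem \cite{Dilworth}. Baker and Stralka \cite{BS} proved a related embedding theorem for compact topological lattices. It does not cover $S^*$, where one of the two lattice operations can be discontinuous. For the converse we use a Urysohn-type construction from the theory of continuous lattices \cite{Gierz}, and an approximation of inverse limits in the manner of Brown \cite{Brown}. Result \emph{(iii)} uses size-biasing \cite{LPP}, and is a branching counterpart of Blackwell's decompositions of Markov chains \cite{Bl45,Bl55}.

Section 2 collects definitions and facts about admissible sets, and Section 3 introduces the flows. We prove \emph{(i)}, \emph{(ii)} and \emph{(iii)} in Sections 4, 5 and 6. Section 7 treats an example, Section 8 contains \emph{(iv)}, and Section 9 says what remains open.

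Inequalities between vectors are componentwise, and $\bm x<\bm y$ means $\bm x\le\bm y$ and $\bm x\ne\bm y$. We write $\bm s^{\bm z}=\prod_ys_y^{z_y}$ and $\bm f\cdot\bm z=\sum_yf_yz_y$, with $0^0=1$, $0\cdot\infty=0$ and $e^{-\infty}=0$. On $[0,1]^d$, $|\cdot|$ is the supremum norm. Dimension means covering dimension.

\section{Preliminaries}

Every individual has finitely many children. Let $\mbP_x$ be the law of the family tree $T$ when the root has type $x$, and let $\bm Z_n$ count generation $n$ by type, so that $G_x(\bm s)=\mbE_x[\bm s^{\bm Z_1}]$. Almost surely (a.s.) means almost surely under every $\mbP_x$. An individual $v$ belongs to generation $|v|$ and is the root of a subtree $T_v$. We fix a probability vector $(\pi_x)_{x\in\X}$ with positive entries. Irreducibility is not assumed unless stated. By dominated convergence $\bm G$ is continuous in the product topology, so $S$ and $S^*$ are compact and metrisable.

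Let $F\subseteq\X$ be finite. Stop each line of descent at its first individual with a type outside $F$, and let $\bm Y^F$ count these individuals by type. For $\bm b\in[0,1]^{\X}$ put
\[
\Gamma^F_x(\bm b)=\mbE_x\big[\bm b^{\bm Y^F};\text{ the stopped tree is finite}\big].
\]
The map $\bm\Gamma^F$ is continuous and non-decreasing, and $\Gamma_x^F(\bm b)=b_x$ for $x\notin F$. The branching property gives
\begin{equation}\label{Gam}
\Gamma^F_x(\bm b)=G_x(\bm\Gamma^F(\bm b))\quad(x\in F),\qquad
\bm\Gamma^F\circ\bm\Gamma^{F'}=\bm\Gamma^{F'}\quad(F\subseteq F').
\end{equation}
Let $\partial F$ be the set of types outside $F$ which can be born to a parent in $F$. For $x\in F$, the value $\Gamma_x^F(\bm b)$ depends only on the entries of $\bm b$ in $\partial F$.

We say that the process has \emph{width at most $d$} if every finite set of types lies in a finite set $F$ with $|\partial F|\le d$. A \emph{block LHBP with $d$ phases} has types $\ty{k,j}$, with level $k\ge0$ and phase $1\le j\le d$, and a parent in level $k$ has no child above level $k+1$. It has width at most $d$, as we see from the sets $F_k$ of all types in levels $0,\dots,k$. This class includes $d$-type processes in a varying environment. Processes on $\{0,1,\dots\}$ with upward jumps of size at most $d$ also have width at most $d$.

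The next three lemmas involve no probability, and are proved in Appendix A.

\begin{lemma}\label{arc}
Consider a compact metric space with a closed partial order and no gaps. If $a<b$, then every chain of elements between $a$ and $b$ lies on a continuous strictly increasing path from $a$ to $b$.
\end{lemma}

Let $L\subseteq[0,1]^d$ be admissible, with least element $\bot$, greatest element $\top$ and Euclidean closure $\bar L$. We write $\vee$ for the componentwise maximum. For $t\le\top$ in $[0,1]^d$, let $\rho(t)$ be the least element of $L$ above $t$. We give $L$ the quotient topology of the map $\rho:\bar L\to L$. This is the Euclidean topology when $L$ is closed.

\begin{lemma}\label{top}
The space $L$ is compact and metrisable, its order is closed, and $\vee$ is continuous. No other compact metrisable topology on $L$ makes the order closed.
\end{lemma}

We fix a metric $\dist$ on $L$. The last lemma says that the identity of $L$ nearly factors through the cube.

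\begin{lemma}\label{factor}
Suppose $\bot\ne\top$. There are continuous strictly increasing paths $\beta_1,\dots,\beta_d:[0,1]\to L$ from $\bot$ to $\top$ such that $\beta(t):=\bigvee_i\beta_i(t_i)$ maps $[0,1]^d$ onto $L$. Moreover, for each $\varepsilon>0$ there is a continuous map $\alpha:L\to[0,1]^d$ such that, for all $l,l'\in L$,
\[
\alpha(\bot)=0,\qquad\alpha(l\vee l')=\alpha(l)\vee\alpha(l'),\qquad\dist(\beta(\alpha(l)),l)\le\varepsilon.
\]
In particular, $L$ is contractible and has dimension at most $d$.
\end{lemma}

\section{Fixed points as flows on the family tree}

A \emph{flow} is a measurable function $W$ of the family tree, with values in $[0,\infty]$, such that
\[
W=\sum_{|v|=1}W_v\quad\text{a.s.},\qquad\text{where }W_v:=W(T_v).
\]
We identify flows that agree a.s., order them by a.s.\ inequality, and denote the set of flows by $\W$. As families are finite, sums and monotone limits of flows are flows.

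\begin{lemma}\label{flow}
The formula $s^W_x=\mbE_x[e^{-W}]$ defines a bijection from $\W$ onto $S$, and
\begin{equation}\label{inv}
W=\lim_{n\to\infty}(-\log\bm s^W)\cdot\bm Z_n\quad\text{a.s.}
\end{equation}
Thus $V\le W$ if and only if $\bm s^V\ge\bm s^W$. More generally, if $\bm G(\bm b)\le\bm b$ then $(-\log\bm b)\cdot\bm Z_n$ converges a.s.\ to a flow.
\end{lemma}

\pf For a flow $W$, the conditional expectation of $e^{-W}$ given generations $0,\dots,n$ is $(\bm s^W)^{\bm Z_n}$. Taking $n=1$ gives $\bm s^W\in S$, and letting $n\to\infty$ gives \eqref{inv}. If $\bm G(\bm b)\le\bm b$ then $\bm b^{\bm Z_n}$ is a bounded supermartingale. Write its limit as $e^{-W}$. Then $W$ is a flow, because $\bm Z_n(T)=\sum_{|v|=1}\bm Z_{n-1}(T_v)$. If $\bm b\in S$ then $\bm b^{\bm Z_n}$ is a martingale, so $\bm s^W=\bm b$.\qed

We transfer the topology of $S$ to $\W$. A monotone sequence of flows then converges to its almost sure limit. The vector $\tilde{\bm q}$ corresponds to the flow $W^{\rm loc}$ which is $\infty$ if some type occurs infinitely often, and $0$ otherwise. So $S^*$ corresponds to $\W^*=\{W\in\W:W\ge W^{\rm loc}\}$.

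For $V,W\in\W$ define
\[
V\vee W=\lim_n\sum_{|v|=n}\max(V_v,W_v),\qquad V\wedge W=\lim_n\sum_{|v|=n}\min(V_v,W_v).
\]
The first sequence is non-decreasing and the second is non-increasing. The limits are flows, and they are the least upper bound (\emph{join}) and the greatest lower bound of $V$ and $W$ in $\W$. Note that $V\vee W\le V+W$, and that $\W^*$ is a sublattice.

\begin{lemma}\label{lat}
\emph{(i)} The lattice $\W$ is distributive. \emph{(ii)} If $V^n\to V$ and $W^n\to W$, and the two sequences are both non-decreasing or both non-increasing, then $V^n\vee W^n\to V\vee W$.
\end{lemma}

\pf \emph{(i)} We must show that $U\wedge(V\vee W)\le(U\wedge V)\vee(U\wedge W)$. Fix a tree on which the flow identities hold at every individual and the right side is finite. Put
\[
m_v=\min(U_v,V_v)+\min(U_v,W_v).
\]
Then $\sum_{|v|=n_0}m_v<\infty$ for some $n_0$. The differences $\min(U_v,V_v)-(U\wedge V)_v$ are non-negative, and their sum over generation $n$ tends to $0$. The same holds with $W$ in place of $V$. Hence
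\[
(U\wedge V)\vee(U\wedge W)=\lim_n\sum_{|v|=n}\min\big(U_v,\max(V_v,W_v)\big).
\]
It remains to show that $\sum_{|v|=n}\delta_v\to0$, where for $|v|\ge n_0$
\[
\delta_v=\min\big(U_v,(V\vee W)_v\big)-\min\big(U_v,\max(V_v,W_v)\big)\in[0,m_v].
\]
We have $\delta_v=0$ if $V_v+W_v=\infty$. Let $\mathcal C$ be the set of individuals $c$ which are the first in their line of descent to satisfy $|c|\ge n_0$ and $V_c+W_c<\infty$. For $c\in\mathcal C$, the sum of $\delta_v$ over the generation-$n$ members of $T_c$ is at most $m_c$. This sum also tends to $0$, since $\delta_v\le(V\vee W)_v-\max(V_v,W_v)$. No member of $\mathcal C$ descends from another, so $\sum_{c\in\mathcal C}m_c\le\sum_{|v|=n_0}m_v<\infty$. Dominated convergence completes the proof.

\emph{(ii)} In the non-decreasing case, the limit is a flow above $V$ and $W$ and below $V\vee W$. In the non-increasing case there is nothing to prove where $V+W=\infty$. Elsewhere, for large $n$,
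\[
V\vee W\le V^n\vee W^n\le(V\vee W)+(V^n-V)+(W^n-W),
\]
and the result follows.\qed

\begin{lemma}\label{gap}
For every $\bm s\in S^*$ and every finite $F$, we have $\bm\Gamma^F(\bm s)=\bm s$. The set $S^*$ has no gaps.
\end{lemma}

\pf Let $\bm s=\bm s^W$. If the stopped tree is infinite, then some type in $F$ occurs infinitely often, so $W=\infty$. If it is finite, then $W$ is the sum of $W_v$ over the stopped individuals. The branching property gives the first claim.

Let $\bm s<\bm s'$ in $S^*$, with $s_x<s'_x$. For each finite $F$, continuity gives a point $\bm b$ on the segment from $\bm s$ to $\bm s'$ with $\Gamma^F_x(\bm b)=(s_x+s'_x)/2$. The vector $\bm\Gamma^F(\bm b)$ lies between $\bm s$ and $\bm s'$, and by \eqref{Gam} it satisfies the fixed point equation on $F$. Any limit point as $F\uparrow\X$ is a fixed point strictly between $\bm s$ and $\bm s'$.\qed

\section{The shape of the set of fixed points}

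Call a finite family in $\W^*$ \emph{irredundant} if removing any one member strictly decreases its join. Here the join of the empty family is $W^{\rm loc}$. The \emph{rank} $r\in\{0,1,\dots,\infty\}$ of the process is the supremum of the sizes of irredundant families.

\begin{theorem}\label{shape}
For any MGWBP, the dimension of $S^*$ equals the rank $r$. If $r<\infty$, then $S^*$ is isomorphic to an admissible subset of $[0,1]^r$.
\end{theorem}

\pf If $r=0$ then $S^*$ is a single point. In Steps 1 and 2 we assume $1\le r<\infty$. We use the strictly increasing function $\phi(W)=\sum_x\pi_x(1-s_x^W)$. Call $J\in\W^*$ \emph{pure} if $J\ne W^{\rm loc}$ and $J$ is not the join of two strictly smaller elements of $\W^*$.

\emph{Step 1: every $W\in\W^*$ is a finite join of pure elements.} Assume $W\ne W^{\rm loc}$. Write $W=V^1\vee\dots\vee V^k$ with an irredundant family and with $k$ as large as possible. Consider the set of $U\le V^1$ in $\W^*$ such that $U\vee V^2\vee\dots\vee V^k=W$. Given a chain in this set, choose a non-increasing sequence in the chain along which $\phi$ tends to its infimum, taking a constant sequence if the infimum is attained. Its limit is a lower bound for the chain, and belongs to the set by Lemma \ref{lat}(ii). By Zorn's lemma we may replace $V^1$ by a minimal element of the set.

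Do the same for $V^2,\dots,V^k$ in turn. The family stays irredundant, and no member can now be decreased without decreasing the join. Suppose that some $V^i$ equals $U\vee U'$ with $U,U'<V^i$. Replacing it by the two elements $U$ and $U'$ gives an irredundant family of size $k+1$ with join $W$, a contradiction. So every $V^i$ is pure.

\emph{Step 2: coordinates.} By distributivity, a pure element below $V\vee W$ is below $V$ or below $W$. A finite family of pairwise incomparable pure elements is therefore irredundant, and has at most $r$ members. Dilworth's theorem \cite{Dilworth} states that a partially ordered set, finite or infinite, with no $r+1$ pairwise incomparable elements is a union of $r$ chains. Let $C_1,\dots,C_r$ be such chains for the set of pure elements, and put
\[
D_i(W)=\{J\in C_i:J\le W\}.
\]
These are initial segments of $C_i$. The map $D_i$ sends $\vee$ to union, and sends $\wedge$ and non-increasing limits to intersections. By Step 1, $V\le W$ if and only if $D_i(V)\subseteq D_i(W)$ for all $i$.

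Choose a countable set $C_i'\subseteq C_i$ such that $\phi(C_i')$ is dense in $\phi(C_i)$ and contains the countably many points of $\phi(C_i)$ that are isolated from the left. If $J\in D_i(V)\setminus D_i(W)$, then $J\wedge W<J$, so some $J'\in C'_i$ satisfies $\phi(J\wedge W)<\phi(J')\le\phi(J)$. This gives $J'\le J$ and $J'\in D_i(V)\setminus D_i(W)$. Give the points of $C_i'$ positive masses with sum at most $1$, and let $l_i(W)$ be the mass of $D_i(W)\cap C_i'$. We have shown that
\[
V\le W\quad\Longleftrightarrow\quad l(V)\le l(W).
\]
The map $l:\W^*\to[0,1]^r$ sends $\vee$ and $\wedge$ to the componentwise maximum and minimum, and it preserves non-increasing limits. An infimum in $[0,1]^r$ is a non-increasing limit of finite minima, and the flow of $\bm q$ is the greatest flow. So the image $L$ satisfies (L1). It satisfies (L2) by Lemma \ref{gap}. The topology of $S^*$ is compact and metrisable and its order is closed, so by Lemma \ref{top} the map $l$ is a homeomorphism onto $L$. Lemma \ref{factor} gives $\dim S^*\le r$.

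\emph{Step 3: $\dim S^*\ge r$, whether or not $r$ is finite.} Let $V^1,\dots,V^k$ be irredundant. Put
\[
U=\bigvee_{i<j}(V^i\wedge V^j),\qquad B^i=U\vee V^i.
\]
Since $U\le\bigvee_{j\ne i}V^j$, we have $B^i>U$. By distributivity, $B^i\wedge B^j=U$ for $i\ne j$. Lemmas \ref{arc} and \ref{gap} give continuous strictly increasing paths $c_i:[0,1]\to\W^*$ from $U$ to $B^i$. The map $\Phi(t)=\bigvee_ic_i(t_i)$ is injective on $[0,1]^k$, because $\Phi(t)\wedge B^i=c_i(t_i)$. It is monotone, and by Lemma \ref{lat}(ii) it is continuous along monotone sequences. Any convergent sequence in the cube lies between two monotone sequences with the same limit, so $\Phi$ is continuous. Thus $S^*$ contains a homeomorphic copy of $[0,1]^k$.\qed

\begin{theorem}\label{width}
If the process has width at most $d$, then $\dim S^*\le d$.
\end{theorem}

\pf Let $V^0,\dots,V^d\in\W^*$, and put $\hat V^i=\bigvee_{j\ne i}V^j$. Take a finite set $F$ with $|\partial F|\le d$. For each $y\in\partial F$, select an index $j$ which minimises $s_y^{V^j}$. Some index $i$ is not selected, and then $\bm s^{V^i}\ge\bm s^{\hat V^i}$ on $\partial F$. Applying $\bm\Gamma^F$ and Lemma \ref{gap}, we obtain the same inequality on $F$. Along a sequence of such sets increasing to $\X$, one index $i$ occurs infinitely often. For this index $V^i\le\hat V^i$. So no family of $d+1$ or more elements is irredundant.\qed

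When $d=1$, an admissible set is a point or an arc by Lemma \ref{arc}, as in \cite[Theorem 1]{BH19}. For general $d$, Lemma \ref{factor} shows that $S^*$ is contractible and is generated by $d$ monotone paths from $\tilde{\bm q}$ to $\bm q$. Each element of $S^*$ is obtained by choosing one point on each path and taking the greatest fixed point below all of them.

\section{Every admissible set occurs}

\begin{theorem}\label{real}
Let $d\ge1$ and let $L\subseteq[0,1]^d$ be admissible. There is an irreducible block LHBP with $d$ phases such that $\tilde{\bm q}=\bm 1$ and $S=S^*$ is isomorphic to $L$. Each of its offspring laws has finite support.
\end{theorem}

In the construction, an individual in level $k$ has a \emph{main litter} in level $k+1$, of size at most some constant $b_k\ge1$. Independently, with probability $\eta_k>0$, it has one \emph{extra child}, whose type is uniform among the types with level within distance one of $k$. The extra children make the process irreducible. We always choose
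\begin{equation}\label{eta}
\eta_k\le2^{-k-2}/(b_0\cdots b_{k-1}).
\end{equation}
The \emph{clan} of an individual consists of itself and its descendants through main litters only. A clan has at most $b_0\cdots b_{k-1}$ members in level $k$, so on average it produces at most $1/2$ extra children. Hence there are a.s.\ finitely many extra children in all, and finitely many individuals in each level. In particular $\tilde{\bm q}=\bm 1$. If $L$ is a single point we take all main litters empty. From now on $\bot\ne\top$, and $\beta$ is the map of Lemma \ref{factor}.

Write $\bm s_k\in[0,1]^d$ for the level-$k$ entries of $\bm s$. The level-$k$ entries of $\bm\Gamma^{F_k}(\bm s)$ form a function $\bm g_k(\bm s_{k+1})$, which depends only on the offspring laws in levels $0,\dots,k$. This is the generating function of the embedded process of \cite{BH19,BH20}. We have
\begin{equation}\label{thread}
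\bm s\in S\quad\Longleftrightarrow\quad\bm s_k=\bm g_k(\bm s_{k+1})\text{ for all }k\ge0.
\end{equation}
The direct implication is Lemma \ref{gap}. Conversely, suppose that the recursion holds. By \eqref{Gam}, $\bm\Gamma^{F_n}(\bm s)$ satisfies it for $k\le n$, and agrees with $\bm s$ above level $n$. So $\bm\Gamma^{F_n}(\bm s)=\bm s$ for every $n$, and $\bm s\in S$ by \eqref{Gam}.

We shall choose integers $1=a_0<a_1<\cdots$ and use the coordinates $t_k=(\bm 1-\bm s_k)^{1/a_k}\in[0,1]^d$, with powers taken entry by entry. Then \eqref{thread} becomes
\begin{equation}\label{gamma}
t_k=\gamma_k(t_{k+1}),\qquad\gamma_k(t):=\big(\bm 1-\bm g_k(\bm 1-t^{a_{k+1}})\big)^{1/a_k}.
\end{equation}
Each $\gamma_k$ is continuous and non-decreasing. On these scales, a large litter acts as a threshold.

\begin{lemma}\label{level}
Suppose that $a_k$ and the offspring laws below level $k$ are given. Let $\alpha$ be as in Lemma \ref{factor}, and let $\delta>0$. We can choose $a_{k+1}>a_k$ and the offspring laws in level $k$, subject to \eqref{eta}, so that $\sup_t|\gamma_k(t)-\alpha(\beta(t))|\le\delta$. Moreover, each main litter is either empty or contains all $d$ phases.
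\end{lemma}

\pf Fix a phase $j$, and put $\psi_i=(\alpha_j\circ\beta_i)^{a_k}$. These functions are continuous and non-decreasing. They vanish at $0$, and they have the common value $p=\alpha_j(\top)^{a_k}$ at $1$. Since $\alpha$ preserves joins,
\[
\alpha_j(\beta(t))^{a_k}=\max_i\psi_i(t_i),\qquad t=(t_1,\dots,t_d).
\]
Let $U$ be uniform on $(0,1)$, and let $a$ be a large integer. If $U\ge p$, the main litter of type $\ty{k,j}$ is empty. Otherwise let $\theta_i\in(0,1)$ be the least solution of $\psi_i(\theta_i)=U$, and let the litter contain $N_i=\lceil\theta_i^{-a}\rceil$ children in phase $i$, for each $i$.

Fix $t$ and suppose $U<p$. If $\psi_i(t_i)>U$ then $t_i>\theta_i$, so $N_it_i^a\to\infty$ as $a\to\infty$. If $\psi_i(t_i)<U$ then $t_i<\theta_i$, so $N_it_i^a\to0$. Therefore
\[
1-\mbE\prod_i(1-t_i^a)^{N_i}\longrightarrow\mbP\big(U<\max_i\psi_i(t_i)\big)=\max_i\psi_i(t_i).
\]
The functions on the left are monotone in $t$ and the limit is continuous, so the convergence is uniform on the cube. Take $a_{k+1}=a$ large enough for every $j$. Then truncate the $N_i$ at a large constant, which changes the expectation by at most the probability that truncation occurs. Finally choose $\eta_k$ small, noting that $\bm g_k$ differs from the generating function of the main litters by at most $\eta_k$. The lemma follows from the uniform continuity of $z\mapsto z^{1/a_k}$.\qed

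\noindent\textbf{Proof of Theorem \ref{real}:} We choose the levels one at a time, starting with $\varepsilon_0=1$. At stage $k$, the maps $\gamma_0,\dots,\gamma_{k-1}$ and the number $\varepsilon_k>0$ are known. Let $H_{m,k}=\gamma_m\circ\dots\circ\gamma_{k-1}$, with $H_{k,k}$ the identity. Take $\alpha^k$ from Lemma \ref{factor} with $\varepsilon=\varepsilon_k/2$. By Lemma \ref{level} and uniform continuity, we can choose level $k$ so that, for all $t$ and all $m\le k$,
\begin{align}
\dist\big(\beta(\gamma_k(t)),\beta(t)\big)&\le\varepsilon_k,\label{c1}\\
\big|H_{m,k}(\gamma_k(t))-H_{m,k}(\alpha^k(\beta(t)))\big|&\le2^{-k}.\label{c2}
\end{align}
Then choose $0<\varepsilon_{k+1}\le\varepsilon_k/2$ so that, for all $m\le k$,
\begin{equation}\label{c3}
\dist(l,l')\le2\varepsilon_{k+1}\quad\Longrightarrow\quad\big|H_{m,k}(\alpha^k(l))-H_{m,k}(\alpha^k(l'))\big|\le2^{-k}.
\end{equation}

Let $\bm s\in S$ have coordinates $(t_k)_{k\ge0}$ as in \eqref{gamma}. By \eqref{c1}, the limit
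\begin{equation}\label{Pi}
\Pi(\bm s)=\lim_k\beta(t_k)
\end{equation}
exists, and $\dist(\beta(t_k),\Pi(\bm s))\le2\varepsilon_k$. So $\Pi$ is continuous, and $\bm s\ge\bm s'$ implies $\Pi(\bm s)\le\Pi(\bm s')$. Applying \eqref{c2} to $t_{k+1}$, and then \eqref{c3}, we obtain
\[
t_m=\lim_kH_{m,k}\big(\alpha^k(\Pi(\bm s))\big),\qquad m\ge0.
\]
The maps $H_{m,k}\circ\alpha^k$ are non-decreasing. Thus $\Pi(\bm s)\le\Pi(\bm s')$ implies $\bm s\ge\bm s'$, and in particular $\Pi$ is injective.

Given $l\in L$, choose $y$ with $\beta(y)=l$. By \eqref{c1}, $\dist(\beta(H_{m,k}(y)),l)\le2\varepsilon_m$ for $k\ge m$. Along a subsequence of values of $k$, the point $H_{m,k}(y)$ converges for every $m$. The limits satisfy \eqref{gamma}, so they define $\bm s\in S$ with $\Pi(\bm s)=l$. Hence $\Pi$ is a continuous bijection between compact metric spaces, and is an isomorphism.\qed

Theorems \ref{shape}--\ref{real} combine to give the classification.

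\begin{corollary}\label{class}
For each $d\ge1$, the following classes coincide up to isomorphism:
\begin{itemize}
\item[(a)] the sets $S^*$ of dimension at most $d$ arising from arbitrary MGWBPs;
\item[(b)] the sets $S^*$ arising from irreducible block LHBPs with $d$ phases;
\item[(c)] the admissible subsets of $[0,1]^d$.
\end{itemize}
\end{corollary}

\begin{remark}
Class (a) does not shrink if we allow at most two children per individual. A finitely supported offspring law can be produced over several generations by finitely many auxiliary types, each with at most two children. The entries of a fixed point at these types are continuous non-decreasing functions of the original entries.
\end{remark}

\section{Fixed points and growth rates}

Call an event $E$ \emph{hereditary} if, a.s., it occurs for $T$ exactly when it occurs for $T_v$ for some child $v$ of the root. Survival in a set $A$ is hereditary, and so is $\{W=\infty\}$ for any flow $W$. Let $\W_E$ be the set of flows with $\{W=\infty\}=E$ a.s., and let $S_E$ be the corresponding set of fixed points. The sets $S_E$ partition $S$. Restricted to $E^c$, the members of $\W_E$ form a convex cone. We call the vector $\bm q^E=(\mbP_x(E^c))_{x}$ the \emph{apex} of $S_E$. The set $S^*$ is the union of those $S_E$ with $\bm q^E\le\tilde{\bm q}$.

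The next theorem extends to any dimension the link between fixed points and growth rates found in \cite[Theorem 4]{BH19}.

\begin{theorem}\label{growth}
Let $E$ be hereditary.
\begin{itemize}
\item[(i)] Let $W\in\W_E$ and $h_x=\mbE_x[We^{-W};E^c]$. Then
\[
P_{xy}=\frac{\partial G_x}{\partial s_y}(\bm s^W)\,\frac{h_y}{h_x}
\]
is a stochastic matrix on $\{x:h_x>0\}$. The formula $u_V(x)=\mbE_x[Ve^{-W};E^c]/h_x$ defines a bijection from $\{V\in\W_E:V\le cW\text{ for some }c>0\}$ onto the set of bounded non-negative solutions of $Pu=u$.
\item[(ii)] Suppose $r=\dim S^*<\infty$ and $\bm q^E\le\tilde{\bm q}$. There are an integer $0\le k\le r$, disjoint sets $A_1,\dots,A_k\subseteq\X$, and weights $f_y\ge0$, such that the limits
\[
W^i=\lim_{n\to\infty}\sum_{y\in A_i}f_yZ_{n,y}
\]
exist and are finite a.s.\ on $E^c$, and such that
\begin{equation}\label{orth}
s_x(c)=\mbE_x\big[\exp(-c_1W^1-\dots-c_kW^k);E^c\big]
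\end{equation}
defines a bijection from $[0,\infty)^k$ onto $S_E$.
\end{itemize}
\end{theorem}

\pf \emph{(i)} On $E^c$, the flow $W$ defines a finite measure $\mu_W$ on infinite lines of descent $\xi=(\xi_n)$, which gives mass $W_v$ to the lines through $v$. When $h_x>0$, define the probability measure
\[
\mbQ_x(dT,d\xi)=h_x^{-1}\,\bm 1_{E^c}\,e^{-W}\mu_W(d\xi)\,\mbP_x(dT).
\]
Let $X_n$ be the type of $\xi_n$. Let $\mathcal G_n$ be generated by $\xi_n$ and by the tree with the strict descendants of $\xi_n$ removed. These $\sigma$-fields increase, and together they generate the whole $\sigma$-field.

On $\{\xi_n=v\}$, the weight $e^{-W}\mu_W(d\xi)$ is the product of the corresponding weight for $T_v$ and of the factors $e^{-W_w}$ with $|w|=n$ and $w\ne v$. By the branching property, given $\mathcal G_n$, the subtree $T_{\xi_n}$ with its distinguished line has law $\mbQ_{X_n}$. The same factorisation with $n=1$ gives $\mbQ_x(X_1=y)=P_{xy}$ if $h_y>0$, and gives $0$ otherwise. So $(X_n)$ is a Markov chain with matrix $P$.

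Let $V\in\W_E$ with $V\le cW$. By martingale convergence, $D=\limsup_nV_{\xi_n}/W_{\xi_n}$ is a version of $d\mu_V/d\mu_W$, so its mean under $\mbQ_x$ is $u_V(x)$. Passing to the subtree $T_{\xi_n}$ does not change $D$. Hence the conditional mean of $D$ given $\mathcal G_n$ is $u_V(X_n)$. It follows that $Pu_V=u_V$, and that $u_V(X_n)\to D$ almost surely under $\mbQ_x$. Thus, with $u=u_V$,
\begin{equation}\label{poisson}
V=\int\limsup_nu(X_n)\,\mu_W(d\xi)\quad\text{a.s.\ on }E^c.
\end{equation}
Here we set $u=0$ where $h=0$; from such a type both sides vanish. This proves injectivity. Conversely, let $u\ge0$ be bounded with $Pu=u$. Define $V$ by \eqref{poisson} on $E^c$, and let $V=\infty$ on $E$. Then $V$ is a flow dominated by a multiple of $W$, and $u_V=u$ because $u(X_n)$ is a bounded martingale.

\emph{(ii)} Here $\W_E\subseteq\W^*$. Take $W\in\W_E$, and let $\mbQ=\sum_{x:h_x>0}\pi_x\mbQ_x$. Suppose that $I_1,\dots,I_k$ are disjoint shift-invariant sets of type sequences, each with positive $\mbQ$-measure. Let $W^i=\mu_W(\{(X_n)\in I_i\})$ on $E^c$, and $W^i=\infty$ on $E$. These are flows, and on $E^c$ their measures are the restrictions of $\mu_W$ to disjoint sets. So none of them lies below the sum of the others. They are irredundant, and $k\le r$.

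The invariant $\sigma$-field therefore has at most $r$ atoms modulo $\mbQ$, and is generated by them. Let $I_1,\dots,I_k$ be these atoms. By \eqref{poisson}, any $V\in\W_E$ with $V\le cW$ equals $\sum_ic_iW^i$ on $E^c$, for unique constants $c_i\ge0$.

Any finitely many members of $\W_E$ are dominated by their sum. So the restrictions to $E^c$ of all members of $\W_E$ span a vector space of dimension at most $r$. If this space is zero we take $k=0$. Otherwise choose a basis from $\W_E$, and let $W$ be its sum. Every member of $\W_E$ is now dominated by a multiple of $W$, which proves that \eqref{orth} is a bijection.

It remains to express the $W^i$ as limits. Put $\bm f=-\log\bm s^W$, $\bm f^i=-\log\bm s^{W^i}$ and $\bar{\bm f}=\max_i\bm f^i\le\bm f$. Types with $f_y=\infty$ a.s.\ do not occur on $E^c$, and we discard them. Assign each remaining type $y$ to one set $A_i$ such that $f^i_y=\bar f_y$. Since $\bm G(e^{-\bar{\bm f}})\le e^{-\bar{\bm f}}$, Lemma \ref{flow} shows that $\bar{\bm f}\cdot\bm Z_n$ converges to a flow $V$ with $W^i\le V\le W$ for every $i$. The measures $\mu_{W^i}$ are mutually singular, so $V=W=\sum_iW^i$ on $E^c$. On this event we therefore have
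\[
(\bm f-\bar{\bm f})\cdot\bm Z_n\to0\qquad\text{and}\qquad\Big(\sum_j\bm f^j-\bar{\bm f}\Big)\cdot\bm Z_n\to0.
\]
Finally, $|f_y\bm 1_{A_i}(y)-f_y^i|\le(f_y-\bar f_y)+(\sum_jf^j_y-\bar f_y)$, and $\bm f^i\cdot\bm Z_n\to W^i$ by \eqref{inv}.\qed

For a process of width at most $d$, a point of $S^*$ is thus specified by a hereditary event and at most $d$ non-negative numbers. The event cannot be dropped from this description. Even a single-type process in a varying environment can grow at different rates on different events \cite{MS}.

\section{An illustrative example}

Consider two phases. Each individual in level $k$ has exactly two children, both in level $k+1$. Independently, each child takes the phase opposite to its parent's with probability $p_k\in(0,1/2]$, and otherwise keeps the parent's phase. Here $\bm q=\bm 0$ and $\tilde{\bm q}=\bm 1$. The following result is proved in Appendix B.

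\begin{proposition}\label{ex}
The set $S$ is isomorphic to
\[
\begin{array}{ll}
[0,1]&\text{if }\sum_kp_k=\infty,\\[2pt]
[0,1)^2\cup\{(1,1)\}&\text{if }\sum_kp_k<\infty\text{ and }\sum_k2^kp_k=\infty,\\[2pt]
[0,1]^2&\text{if }\sum_k2^kp_k<\infty.
\end{array}
\]
\end{proposition}

In the middle case each phase has its own growth limit, but each keeps seeding the other. The space $S$ is then a square with two adjacent sides collapsed to a point. As $t\uparrow1$, the point $(t,0)$ converges to $(1,1)$, while its minimum with $(0,1/2)$ stays at $(0,0)$. So the minimum is discontinuous, and Corollary \ref{class} would be false if we kept only closed sublattices of the cube.

\section{Extinction probability vectors}

Every vector $\bm q(A)$ is an apex. A fixed point $\bm s^W$ which is not an apex lies on the curve $c\mapsto\bm s^{cW}$, $c>0$. The entries of this curve are analytic, and its derivative at $c=1$ is $-\bm h\ne\bm 0$. This much agrees with the corner rule of \cite{BH20}. We now show that the rule itself is false, and that no other property of $S$ can replace it.

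\begin{theorem}\label{corner}
Let $L\subseteq[0,1]^d$ be admissible, with more than one point. There is a set $S_L$, isomorphic to $L$, with the following properties.
\begin{itemize}
\item[(i)] It is the set of fixed points of an irreducible block LHBP with $2d$ phases for which every $\bm q(A)$ equals $\bm q$ or $\bm 1$.
\item[(ii)] For each $\bm s\in S_L$, it is also the set of fixed points of an irreducible block LHBP with $2d$ phases for which $\bm s=\bm q(A)$ for some $A$.
\end{itemize}
\end{theorem}

\pf Start from the process built in Section 5. We first show that each of its flows $W$ takes only the values $0$ and $\infty$. We have
\[
\bm 1-\bm s^W\le\bm 1-\bm s^{2W}\le2(\bm 1-\bm s^W).
\]
So the coordinates $t_k$ of these two fixed points differ by a factor of at most $2^{1/a_k}$, which tends to $1$. By \eqref{Pi} they have the same image under $\Pi$, and hence $W=2W$.

Now give each type $y$ a \emph{twin} $y'$ in the same level. A twin has exactly one child, of type $y$. Choose numbers $\kappa_y\in(0,1)$. Whenever an individual of an original type would have a child of type $y$, that child is replaced by one of type $y'$ with probability $\kappa_y$, independently of everything else. In other words, twins are inserted at random into the edges of the original tree. The new process is an irreducible block LHBP with $2d$ phases. Its fixed point equations say that $s_{y'}=s_y$ for all $y$ and that $(s_y)$ is a fixed point of the original process. So its set of fixed points, which we call $S_L$, does not depend on $(\kappa_y)$.

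\emph{(i)} Take $\kappa_y=1/2$. Each type occurs finitely often, so $\bm q(A)=\bm 1$ for finite $A$. On survival, every sufficiently high level is reached. As there are finitely many extra children, all but finitely many levels contain a non-empty main litter, and hence contain all the original phases. Given the original tree, each corresponding twin occurs with probability at least $1/2$, independently of the others. So $\bm q(A)=\bm q$ for infinite $A$.

\emph{(ii)} Let $W$ be the flow of the original process associated with $\bm s$. Let $N_y<\infty$ be the total number of type-$y$ individuals in the original tree, and put
\[
R_k=\sum_j(1-s_{\ty{k,j}})N_{\ty{k,j}}.
\]
For large $k$, the conditional mean of $e^{-W}$ given the tree stopped outside $F_{k-1}$ is $\bm s^{\bm Y^{F_{k-1}}}$, and this converges a.s.\ to $e^{-W}$. Since there are finitely many extra children, $\bm Y^{F_{k-1}}$ counts all the individuals in level $k$ when $k$ is large. For such $k$,
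\[
1-R_k\le\bm s^{\bm Y^{F_{k-1}}}\le e^{-R_k}.
\]
Thus $R_k\to0$ on $\{W=0\}$, and $\liminf_kR_k\ge1$ on $\{W=\infty\}$.

With $\mbP=\sum_x\pi_x\mbP_x$, choose $k_1<k_2<\cdots$ such that $\mbP(W=0,\,R_{k_m}>2^{-m})\le2^{-m}$. Then $\sum_mR_{k_m}$ is a.s.\ finite exactly on $\{W=0\}$. Choose also $\zeta_y\in(0,1/2)$ so small that $\sum_y\zeta_yN_y<\infty$ a.s. Put $\kappa_y=\zeta_y+(1-s_y)/2$ if $y$ lies in one of the levels $k_m$, and $\kappa_y=\zeta_y$ otherwise. Given the original tree, the Borel--Cantelli lemmas show that finitely many twins occur if and only if $\sum_y\kappa_yN_y<\infty$, that is, if and only if $W=0$. So the set $A$ of all twins satisfies $q_x(A)=\mbP_x(W=0)=s_x$ for original types $x$, and $q_{x'}(A)=q_x(A)$.\qed

\begin{corollary}
There is an irreducible block LHBP with two phases, and a set $A$ with $\bm q<\bm q(A)<\tilde{\bm q}$, such that every finite-dimensional projection of $S$ is a regular analytic arc near the image of $\bm q(A)$.
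\end{corollary}

\pf Apply Theorem \ref{corner}(ii) with $d=1$, $L=[0,1]$ and $\bm s\notin\{\bm q,\bm 1\}$. Each $g_k$ is a non-constant probability generating function, so it is strictly increasing and analytic on $[0,1)$. Consider a finite set of types with highest level $n$. By \eqref{thread}, the projection of $S$ on this set is a graph over the coordinate $s_{\ty{n,1}}\in[q_{\ty{n,1}},1]$, given by compositions of the $g_k$. This coordinate determines the fixed point, so $\bm s$ corresponds to an interior value.\qed

\section{Conclusion}

Corollary \ref{class} lists all the finite-dimensional sets of fixed points up to isomorphism, and Theorem \ref{growth} gives their points a probabilistic meaning. Two questions remain open.

First, we have not classified the sets $S^*$ of infinite dimension. They are still distributive lattices, they contain cubes of every finite dimension, and Theorem \ref{growth}(i) applies to them. However, the decomposition into pure elements used finiteness of the rank.

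Second, the results do not say how to compute the admissible set from the offspring laws. In the processes of Section 5 every fixed point is an apex, much as in the regular infinite-mean processes of Schuh and Barbour \cite{SB}. Checkable conditions under which there are only finitely many apexes would be useful. By Theorem \ref{growth}(ii), a finite-dimensional $S^*$ would then be a finite union of orthants.

\appendix
\section*{Appendix A: Admissible sets}

\noindent\textbf{Proof of Lemma \ref{arc}:} Extend the chain to a maximal chain $C$ between $a$ and $b$. The closure of a chain is a chain, so $C$ is compact. Its order topology is Hausdorff and is coarser than the given one, so the two coincide. Thus $C$ is separable and order-complete. By maximality it has no gaps, and it has endpoints $a$ and $b$. By Cantor's characterisation of the unit interval, $C$ is order-isomorphic, and hence homeomorphic, to $[0,1]$.\qed

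\noindent\textbf{Proof of Lemma \ref{top}:} The set $\bar L$ is closed under $\vee$, and $\rho(y\vee y')=\rho(y)\vee\rho(y')$. We first prove:
\begin{itemize}
\item[$(*)$] For $y\in\bar L$ and $\delta>0$, some $l\in L$ with $l\le\rho(y)+\delta\bm 1$ lies above every point of a Euclidean neighbourhood of $y$ in $\bar L$.
\end{itemize}
Let $N=\{y'\in\bar L:|y'-y|<\delta\}$. For each $i$ such that some point of $N$ has $i$th coordinate greater than $y_i$, choose such a point in $N\cap L$. The join of these points and $\rho(y)$ has the required property.

Suppose $t^n\to t$ and $y^n\to y$ in $\bar L$, with $\rho(t^n)\le\rho(y^n)$. With $l$ as in $(*)$, we have $t^n\le\rho(y^n)\le l$ for large $n$. Letting $n\to\infty$ and then $\delta\to0$ gives $t\le\rho(y)$. So the relation $\rho(t)\le\rho(y)$ is closed in $\bar L^2$, and so is the relation $\rho(t)=\rho(y)$. A quotient of a compact metric space by a closed equivalence relation is compact and metrisable. The order of $L$ is closed, being the image of a compact set. The join is continuous because $\rho\times\rho$ is a quotient map.

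Let $\mathcal T$ be any compact metrisable topology on $L$ with a closed order. Suppose that $l^n\in L$ converges to $y$ in $\bar L$ and to $z$ in $\mathcal T$. By $(*)$, $z\le\rho(y)$. For each $m$, the componentwise infimum $\inf_{n\ge m}l^n$ belongs to $L$, so it lies below $z$. Hence $z\ge y$, and $z=\rho(y)$. By compactness, $l^n\to y$ in $\bar L$ implies $l^n\to\rho(y)$ in $\mathcal T$.

Now let $y^n\to y$ in $\bar L$. By what we have just shown, we can choose $l^n\in L$ within $1/n$ of $y^n$ in $\bar L$, and within $1/n$ of $\rho(y^n)$ in a metric for $\mathcal T$. Then $\rho(y^n)\to\rho(y)$ in $\mathcal T$. So $\rho$ is a continuous map from a compact space onto $(L,\mathcal T)$, and $\mathcal T$ is the quotient topology.\qed

\noindent\textbf{Proof of Lemma \ref{factor}:} For $0\le\tau\le\top_i$, let $J_i(\tau)=\rho(\tau\bm e_i)$, where $\bm e_i$ is the $i$th unit vector. For $l\in L$ we have $l\ge J_i(\tau)$ if and only if $l_i\ge\tau$, so $l=\bigvee_iJ_i(l_i)$. Lemma \ref{arc} gives a path $\beta_i$ from $\bot$ to $\top$ through all the $J_i(\tau)$. The map $\beta$ is then continuous and onto.

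Write $a\prec b$ if $b$ lies above every point of some neighbourhood of $a$ in $L$. We claim:
\begin{itemize}
\item[$(**)$] Every open set containing $a$ contains some $b$ with $a\prec b$.
\end{itemize}
Let $y^n\in\bar L$ be the componentwise supremum of the $\dist$-ball of radius $1/n$ around $a$. If a sequence converges to $a$ in $L$, then each of its Euclidean limit points $y$ has $\rho(y)=a$, and so $y\le a$. It follows that $y^n\to a$ in $\bar L$. Thus $\rho(y^n)\to a$ in $L$, and $a\prec\rho(y^n)$. This proves $(**)$. Applying it to the interior of $\{l:l\le c\}$, we see that $a\prec c$ implies $a\prec b\prec c$ for some $b$.

Fix an integer $m\ge1$ and a number $\eta>0$. Let $\mathcal P$ be the finite set of pairs $p=(i,\tau)$ with $m\tau\in\mathbb Z$ and $\bot_i<\tau\le\top_i$, and write $J_p=J_i(\tau)$. The set $I_p=\{l:l_i<\tau\}=\{l:l\not\ge J_p\}$ is open, and is closed under joins and under passing to smaller elements. It contains the compact set
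\[
K_p=\{\bot\}\cup\{l:\dist(l\vee J_p,l)\ge\eta\}.
\]
By $(**)$ and compactness, some $M_0\in I_p$ lies above $K_p$. Choose $M_1\in I_p$ with $M_0\prec M_1$. Repeated interpolation gives elements $M_\sigma$, for dyadic $\sigma\in[0,1]$, with $M_\sigma\prec M_{\sigma'}$ whenever $\sigma<\sigma'$. Put
\[
\chi_p(l)=\inf\big(\{\sigma:l\le M_\sigma\}\cup\{1\}\big).
\]
This function preserves joins, vanishes on $K_p$, and equals $1$ outside $I_p$. It is lower semicontinuous because the order is closed. If $l^n\to l\le M_\sigma$ and $\sigma<\sigma'$, then $l^n\vee M_\sigma\to M_\sigma$, so $l^n\le M_{\sigma'}$ for large $n$. Hence $\chi_p$ is also upper semicontinuous.

Define
\[
\alpha_i(l)=\max_{p=(i,\tau)\in\mathcal P}\beta_i^{-1}(J_p)\,\chi_p(l),
\]
where an empty maximum is $0$. The map $\alpha$ is continuous, preserves joins, and vanishes at $\bot$. Both $l$ and $\beta(\alpha(l))$ lie between
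\[
l^-=\bot\vee\bigvee\{J_p:J_p\le l\}\qquad\text{and}\qquad l^+=l\vee\bigvee\{l\vee J_p:\chi_p(l)>0\}.
\]
We have $|l-l^-|\le1/m$. Since $\rho$ is uniformly continuous on $\bar L$, $\dist(l^-,l)$ is uniformly small when $m$ is large. The element $l^+$ is a join of at most $|\mathcal P|+1$ points within $\eta$ of $l$. So, for fixed $m$, $\dist(l^+,l)$ is uniformly small when $\eta$ is small. By compactness and closedness of the order, the diameter of $\{l':a\le l'\le b\}$ tends to $0$ uniformly as $\dist(a,b)\to0$. This gives $\dist(\beta(\alpha(l)),l)\le\varepsilon$ for suitable $m$ and $\eta$.

The homotopy $(l,\tau)\mapsto l\vee\beta_1(\tau)$ contracts $L$ to $\top$. The fibres of $\alpha$ have diameter at most $2\varepsilon$. A sufficiently fine open cover of $[0,1]^d$ of multiplicity $d+1$ therefore pulls back to an open cover of $L$ with multiplicity at most $d+1$ and mesh at most $3\varepsilon$. Hence $\dim L\le d$.\qed

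\section*{Appendix B: Proof related to the example}

\noindent\textbf{Proof of Proposition \ref{ex}:} Let $Y_{k,i}$ be the number of individuals of type $\ty{k,i}$. If the root is in level $k_0$, then $Y_{k,1}+Y_{k,2}=2^{k-k_0}$. The difference $\Delta_k=2^{-k}(Y_{k,1}-Y_{k,2})$ satisfies
\[
\Delta_{k+1}=(1-2p_k)\Delta_k+\zeta_k,
\]
where $\zeta_k$ is centred and $\mbE\zeta_k^2\le2^{-k}$. Hence $\sum_k|\zeta_k|<\infty$ a.s., so $\Delta_k$ converges, with limit $0$ if $\sum_kp_k=\infty$. The limits $W^i=\lim_k2^{-k}Y_{k,i}$ therefore exist, and they are flows.

Given $\bm s=\bm s^W\in S$, choose a subsequence along which $-2^k\log s_{\ty{k,i}}\to c_i\in[0,\infty]$ for $i=1,2$. By \eqref{inv},
\[
W=c_1W^1+c_2W^2,
\]
provided that $Y_{k,i}=0$ eventually whenever $W^i=0$. We check this proviso in each case.

If $\sum_kp_k=\infty$, then $W^1=W^2=2^{-k_0-1}$. The flows are $cW^1$ with $c\in[0,\infty]$.

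Suppose $\sum_kp_k<\infty$ and $\sum_k2^kp_k=\infty$. Under $\mbP_{\ty{k,i}}$ we have $2^k(W^1+W^2)=1$, and the mean of $2^kW^i$ is $\frac12\big(1+\prod_{m\ge k}(1-2p_m)\big)$, which tends to $1$. So flows with finite coefficients are ordered exactly as their coefficient vectors are. There are a.s.\ infinitely many changes of phase, so each phase is present in infinitely many levels. By L\'evy's zero--one law, $W^1>0$ and $W^2>0$ a.s. The flows are thus indexed by $[0,\infty)^2$, together with the single flow $W=\infty$.

If $\sum_k2^kp_k<\infty$, there are a.s.\ finitely many changes of phase, which gives the proviso. With positive probability there are none. So the flows are indexed by $[0,\infty]^2$, with the componentwise order.

An increasing bijection from $[0,\infty]$ to $[0,1]$ turns these index sets into the three admissible sets in the statement. Lemma \ref{top} identifies the topologies.\qed

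\end{document}
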